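\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage{mathtools}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ii}{{\rm i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\begin{document}

\title{Helicoids and vortices by the method of images}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{minimal surfaces, vortex dynamics, spinor representation}
\subjclass[2020]{Primary 53A10, 76B47}

\begin{abstract}
	Chen and Freese showed that nondegenerate translating or periodic vortex
	crystals are limits of embedded periodic minimal surfaces made of helicoids.
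	We give a short and self-contained proof.  In the spinor representation, a
	helicoid is attached by a linear reflection condition on a circle, and a
	geometric series solves all these conditions at once.  Conformality is then
	automatic, and only finitely many period equations remain.  No degenerating
	Riemann surface is needed.
\end{abstract}

\maketitle

Traizet and Weber~\cite{TW05} constructed minimal surfaces that look like a row
of parallel helicoids joined by nearly flat sheets, and Freese~\cite{Fre21}
allowed the axes to leave the row.  Their surfaces are invariant under screw
motions.  Chen and Freese~\cite{CF22} recognized the balance condition on the
axes as the equation of a \emph{vortex crystal}, a system of point vortices in
rigid motion.  Their main results attach a family of translation-invariant
minimal surfaces to each nondegenerate translating or periodic crystal.

The purpose of this note is to give a simpler proof of these results,
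Theorems~2--5 of~\cite{CF22}.  We fix the notation for vortices in
Section~\ref{sec:vortex}, state the theorems in Section~\ref{sec:main}, and
illustrate them in Section~\ref{sec:example}.  The construction, including
embeddedness, is in Section~\ref{sec:construct}.  The converse statements are
independent of it and are proved in Appendix~\ref{app:converse}.  Two clauses
of~\cite{CF22} have to be corrected; see Remark~\ref{rmk:correct}.

The only earlier proof that we know is the one sketched in~\cite{CF22}, which
follows Traizet's node-opening method~\cite{Tra08}.  It defines three normalized
differentials on a degenerating Riemann surface, and relies on their smooth
extension to the nodal limit and on a formula for their derivatives there.  It
then reduces conformality to a system of equations, which is solved together
with the period problem.  For embeddedness it refers to~\cite{TW05,Fre21}.

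We work instead with two holomorphic functions on the plane with round holes.
They define a conformal minimal immersion whatever the parameters are.  The
surface continues across a hole if the two functions are fixed by a certain
reflection.  This reflection is linear, and it exchanges the regular and
principal parts of a Laurent series \emph{with no term left over}.  So each
principal part is the mirror image of what the other holes produce, and there is
no obstruction to solving for it.  The construction uses only Cauchy's formula,
a geometric series, and the Implicit Function Theorem in finite dimension.

\medskip

The ingredients have a history.  The spinor representation, and the way the
antipodal map acts on spinors, can be found in Kusner and Schmitt~\cite{KS96}.
The half-period symmetry and the involution $w\mapsto-r^2/\overline w$ come
from~\cite{Fre21,CF22}, as does the residue that produces the balance equation.
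Iterated reflection in circles is the classical method of images.  Similar
series with Cauchy kernels describe spinors and differentials on sewn Riemann
surfaces~\cite{TZ10,GKN17,HN17}.  The leading term of our immersion is the
parking garage of da Silva and Efrati~\cite{dSE20}.  For catenoidal necks, the
necessity of balancing was studied by Traizet~\cite{Tra04}.  What we add is the
use of the reflection as an unobstructed linear gluing rule.

\begin{remark}
	Circular domains and Cauchy integrals have also been used to turn point
	vortices into hollow vortices~\cite{CWW23}, which are related to minimal
	surfaces by~\cite{Tra15}.  The boundary condition there is nonlinear.
\end{remark}

\section{Vortex dynamics}\label{sec:vortex}

See~\cite{Are03} for the physical background.  A \emph{configuration} consists
of distinct points $p_1,\dots,p_n$ of $\C/\Lambda$ with circulations
$\sigma_k=\pm1$.  We fix representatives $p_k\in\C$ and put $m=\sum\sigma_k$.
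There are three cases, each with its Cauchy kernel $K$:
\begin{itemize}
	\item \emph{finite}: $\Lambda=\{0\}$ and $K(z)=1/z$;
	\item \emph{singly periodic}: $\Lambda=\Z$ and $K(z)=\pi\cot\pi z$;
	\item \emph{doubly periodic}: $\Lambda=\Z+\tau\Z$ with $\im\tau>0$, and
		$K(z)=\zeta(z;\tau)-2\zeta(\frac12;\tau)z$, where $\zeta$ is the
		Weierstrass zeta function.  Here we assume $m=0$, and define $x,y\in\R$ by
		$\sum\sigma_kp_k=x+y\tau$.
\end{itemize}
The kernel is odd and has simple poles of residue $1$ on $\Lambda$.  In the last
case, $K(z+1)=K(z)$ and, by Legendre's relation, $K(z+\tau)=K(z)-2\pi\ii$.  Let
$\Upsilon=K$ in the first two cases, and let
$\Upsilon(z)=K(z)+2\pi\ii\im z/\im\tau$ in the last one.  This is the function
$\Upsilon$ of~\cite{CF22}.

The configuration is a \emph{vortex crystal} with velocity $v\in\C$ if
\[
	F_j:=-\overline v+\frac1{2\pi\ii}\sum_{k\ne j}\sigma_k\Upsilon(p_j-p_k)=0,
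	\qquad 1\le j\le n.
\]
Since $\sum\sigma_jF_j=-m\overline v$, a crystal has $mv=0$.  It is
\emph{nondegenerate} if the real Jacobian $DF$ has rank $2n-2$.  As $F$ is
invariant under translations, this means that $DF$ is injective on
\[
	V=\Big\{q\in\C^n:\sum q_k=0\Big\}.
\]

We write $\nu=-2\pi v$ and
\[
	\omega(z)=-\ii\sum_k\sigma_k\Upsilon(z-p_k).
\]
This function is meromorphic, since in the doubly periodic case it equals
$-2\pi y-\ii\sum\sigma_kK(z-p_k)$.  From
$\omega(p_j+w)=-\ii\sigma_j/w+2\pi(F_j+\overline v)+O(w)$ we get, on a small
anticlockwise circle around $p_j$,
\begin{equation}\label{eq:force}
	2\pi\sigma_j\nu+\frac12\overline{\oint\omega^2\,dz}=4\pi^2\sigma_j\overline{F_j}.
\end{equation}
Let $f$ be a multivalued primitive of $\re(\omega\,dz)$.  In the finite case we
take $f(z)=\sum\sigma_k\arg(z-p_k)$.

\medskip

Consider a finite crystal with $v=1$, and put the origin at its centroid.  A
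\emph{symmetry} is an isometry $\gamma$ of $\C$, necessarily linear, that
permutes the vortices, $\gamma(p_k)=p_{\gamma k}$, with
$\sigma_{\gamma k}=\chi\sigma_k$ for a sign $\chi=\chi(\gamma)$.  The identity
$\sum\sigma_jp_jF_j=0$ gives $\sum\sigma_jp_j=\ii n/4\pi$, so
$\gamma(\ii)=\chi\ii$.  Hence
\begin{equation}\label{eq:gamma}
	\gamma(z)=ez\ \text{ with }\chi=e,
	\qquad\text{or}\qquad
	\gamma(z)=e\overline z\ \text{ with }\chi=-e,
\end{equation}
where $e=\pm1$.  We extend $\gamma$ to $\C\times\R$ by
$\hat\gamma(z,h)=(\gamma(z),eh)$.  For a group $G$ of symmetries, the crystal is
\emph{$G$-nondegenerate} if translations are the only symmetric perturbations
that preserve the balance to first order, that is, if $DF$ is injective on
\[
	V^G=\{q\in V:q_{\gamma k}=\gamma(q_k)\text{ for all }\gamma\in G
	\text{ and all }k\}.
\]

\section{Main results}\label{sec:main}

We identify $\R^3$ with $\C\times\R$ and put
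\[
	T_0=2\pi(\eps\nu,1).
\]
A \emph{family} means a family $(M_\eps)_{0<\eps<\eps_0}$ of connected, properly
embedded minimal surfaces in $\R^3$.  It has the \emph{helicoid limit}
$(p_k,\sigma_k)$ if the following holds for each $k$ as $\eps\to0$.  After a
translation by $-(p_k/\eps,0)+o(1/\eps)$, the surface $M_\eps$ converges
smoothly, with multiplicity one, to a helicoid of period $(0,2\pi)$ about the
vertical axis, right-handed if $\sigma_k=1$ and left-handed if $\sigma_k=-1$.
For the families that we construct, the term $o(1/\eps)$ can be taken to be
zero.

\begin{theorem}[Finite translating crystals]\label{thm:finite}
	For every nondegenerate finite vortex crystal $(p^\circ_k,\sigma_k)$ with
	$v=1$, there is a family $(M_\eps)$ such that:
	\begin{enumerate}
		\item $M_\eps$ is invariant under $T_0=2\pi(-2\pi\eps,1)$.
		\item $M_\eps/\langle T_0\rangle$ has genus $n-1$ and two planar ends.
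		\item The family has the helicoid limit $(p^\circ_k,\sigma_k)$.
		\item The images of $M_\eps$ under $(z,h)\mapsto(\eps z,h)$ converge, as
			sets, to the union of the multigraphs of $f$ and $f+\pi$ and the vertical
			lines over the points $p^\circ_k$.
	\end{enumerate}
	Conversely, if a family has these properties for some configuration, then that
	configuration is a vortex crystal with $v=1$.
\end{theorem}

\begin{theorem}[Imposed symmetry]\label{thm:symmetric}
	Theorem~\ref{thm:finite} remains true if the crystal is only
	$G$-nondegenerate for some group $G$ of symmetries.  For each $\gamma\in G$,
	the surface $M_\eps$ then has a symmetry with linear part $\hat\gamma$.
\end{theorem}

The \emph{flux} along a closed curve is the integral of the conormal.  We say
that a quotient of $M_\eps$ has \emph{horizontal flux on its sheets} if the flux
is horizontal along every closed curve on which the tangent plane is nowhere
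vertical.

\begin{theorem}[Singly periodic crystals]\label{thm:singly}
	For every nondegenerate singly periodic vortex crystal $(p^\circ_k,\sigma_k)$,
	there is a family $(M_\eps)$ such that:
	\begin{enumerate}
		\item $M_\eps$ is invariant under $T_0$ and $T_1=(1/\eps,m\pi)$.
		\item $M_\eps/\langle T_0,T_1\rangle$ has genus $n-1$ and four Scherk ends.
		\item This quotient has horizontal flux on its sheets.
		\item The family has the helicoid limit $(p^\circ_k,\sigma_k)$.
	\end{enumerate}
\end{theorem}

\begin{theorem}[Doubly periodic crystals]\label{thm:doubly}
	For every nondegenerate doubly periodic vortex crystal $(p^\circ_k,\sigma_k)$
	with $m=0$, there is a family $(M_\eps)$ such that:
	\begin{enumerate}
		\item $M_\eps$ is invariant under $T_0$, $T_1=(1/\eps,\Psi_1(\eps))$ and
			$T_2=(\tau/\eps,\Psi_2(\eps))$.
		\item $M_\eps/\langle T_0,T_1,T_2\rangle$ has genus $n+1$.
		\item This quotient has horizontal flux on its sheets.
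		\item The family has the helicoid limit $(p^\circ_k,\sigma_k)$, and
			$(\Psi_1,\Psi_2)\to(-2\pi y,2\pi x)$.
	\end{enumerate}
	Conversely, if a family has these properties for some configuration and some
	$\nu$, then that configuration is a vortex crystal with $v=-\nu/2\pi$.
\end{theorem}

\begin{remark}\label{rmk:correct}
	These statements differ from the printed ones in two places.

	First, Theorem~2 of~\cite{CF22} calls the ends helicoidal.  Since $m=0$, they
	are planar, as the construction in that paper also says.

	Second, Theorems~4 and~5 of~\cite{CF22} assert that the flux is horizontal
	along \emph{every} closed curve of the quotient.  This is impossible for a
	triply periodic surface: the conjugate of the height would be a nonconstant
	single-valued harmonic function on a closed surface.  In the doubly periodic
	surfaces too, \eqref{eq:neck} below shows that a loop through two helicoids of
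	opposite handedness has vertical flux $\pm4\log\eps+O(1)$.  The flux
	conditions that are actually imposed in~\cite{CF22} concern cycles that do not
	cross a helicoid.  They are the ones expressed by item~(3).
\end{remark}

The theorem on rotating crystals is quoted in~\cite{CF22} from~\cite{Fre21}, and
we do not discuss it here.

\section{Examples}\label{sec:example}

The following examples are from~\cite{CF22}, where more can be found.

\begin{example}[One vortex per period]
	A single vortex in $\C/\Z$ is a nondegenerate crystal with $v=0$.
	Theorem~\ref{thm:singly} gives genus $0$ and four ends.  These are Scherk's
	doubly periodic surfaces.\qed
\end{example}

\begin{example}[Vortex pair]
	Circulations $\pm1$ at the points $\pm\ii/4\pi$ form a nondegenerate crystal
	with $v=1$.  Theorem~\ref{thm:finite} gives genus $1$ and two planar ends.
	These are Riemann's examples.  Larger translating crystals come from
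	Adler--Moser polynomials, and they require Theorem~\ref{thm:symmetric}.\qed
\end{example}

\section{Construction}\label{sec:construct}

We prove the existence statements of all four theorems together.  It is
convenient to parameterize the rescaled surface $\eps M_\eps$.

\subsection{Weierstrass data}

Let $s=(a,b)$ be a pair of holomorphic functions without common zeros.  Define
$X=(W,h)$, with values in $\C\times\R$, by
\begin{equation}\label{eq:spinor}
	dW=a^2\,dz-\overline{b^2\,dz},\qquad dh=2\re(ab\,dz).
\end{equation}
Then $X$ is harmonic and $W_z\overline{W_{\bar z}}+h_z^2=0$.  So $X$ is a
conformal minimal immersion, with metric $(|a|^2+|b|^2)^2|dz|^2$.  The tangent
plane is vertical where $|a|=|b|$, and the vertical flux along a curve is
$2\im\int ab\,dz$.

For real $r$, put $\iota(w)=-r^2/\overline w$ and define the \emph{reflection}
\[
	(\cR_rs)(w)=\frac{\ii r}{w}\Big(\overline{b(\iota w)},\,-\overline{a(\iota w)}\Big).
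\]
For $r\ne0$ this is a real-linear involution.  Suppose that $\cR_rs=s$ near the
circle $|w|=|r|$.  Since $d(\iota w)=r^2d\overline w/\overline w^2$, we get
\[
	\iota^*(b^2dw)=-\overline{a^2dw},\qquad \iota^*(ab\,dw)=\overline{ab\,dw},
\]
and hence $\iota^*dX=dX$.  On the circle, $\iota$ is the rotation by $\pi$.
Integrating along the circle, we find
\begin{equation}\label{eq:real}
	\oint a^2dw=-\overline{\oint b^2dw},\qquad
	\oint ab\,dw\in\R,\qquad
	X\circ\iota=X+\frac12\oint dX.
\end{equation}
So the surface continues across the circle as its own translate by half a
period.  The model is $s=(1,0)+\cR_r(1,0)=(1,-\ii r/w)$, which gives the
helicoid
\[
	X=(w-r^2/\overline w,\ 2r\arg w).
\]
The sign of $r$ is its handedness.

We now impose this condition on $n$ circles.  The parameters are centers $p_k$
near $p^\circ_k$, small signed radii $r_k\in\R$, and a constant $c\in\C^2$.  In
the doubly periodic case there is also a modulus $\tau'$ near $\tau$, and from
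now on $\Lambda$ and $K$ refer to $\tau'$.  Fix $\delta>0$ such that the points
of $\{p_1,\dots,p_n\}+\Lambda$ are more than $5\delta$ apart.  Let $\Omega$ be
$\C$ minus the open disks of radius $|r_k|$ about the points $p_k+\Lambda$.

\begin{proposition}\label{prop:images}
	For small $r$, there are unique bounded holomorphic maps
	$\psi_k\colon\{|w|<2\delta\}\to\C^2$ such that the function
	\begin{equation}\label{eq:global}
		s(z)=c+\sum_k\frac1{2\pi\ii}\oint_{|\xi|=\delta/2}
		K(z-p_k-\xi)\,(\cR_{r_k}\psi_k)(\xi)\,d\xi
	\end{equation}
	satisfies, for each $k$ and $\delta/2<|w|<2\delta$,
	\begin{equation}\label{eq:local}
		s(p_k+w)=\psi_k(w)+(\cR_{r_k}\psi_k)(w).
	\end{equation}
	They depend smoothly on all the parameters, and $\psi_k=c$ at $r=0$.
\end{proposition}

\begin{proof}
	Put $K_{jk}(w)=K(p_j-p_k+w)$ for $j\ne k$, and $K_{jj}(w)=K(w)-1/w$.  These
	functions are holomorphic for $|w|<5\delta$.  On the Banach space of bounded
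	holomorphic $n$-tuples $\psi=(\psi_k)$, define the real-linear operator
	\[
		(\cL\psi)_j(w)=\sum_k\frac1{2\pi\ii}\oint_{|\xi|=\delta/2}
		K_{jk}(w-\xi)\,(\cR_{r_k}\psi_k)(\xi)\,d\xi.
	\]
	The function $\cR_{r_j}\psi_j$ is holomorphic for $|w|>r_j^2/2\delta$ and
	vanishes at infinity.  So Cauchy's formula gives
	\[
		s(p_j+w)=c+(\cL\psi)_j(w)+(\cR_{r_j}\psi_j)(w),
	\]
	and~\eqref{eq:local} is equivalent to $\psi=c+\cL\psi$.  The operator $\cL$
	evaluates $\psi_k$ only at the points $-r_k^2/\overline\xi$, which are close
	to $0$.  By Cauchy's estimates, it depends smoothly on the parameters in
	operator norm.  It vanishes at $r=0$.  Hence
	$\psi=(1-\cL)^{-1}c=c+\cL c+\cL^2c+\cdots$.
\end{proof}

Formula~\eqref{eq:local} extends $s$ across the circle $|z-p_k|=|r_k|$, and the
extension is fixed by $\cR_{r_k}$ because $\cR_{r_k}$ is an involution.  In the
periodic cases $s(z+1)=s(z)$, and in the doubly periodic case
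\[
	s(z+\tau')=s(z)-2\pi\ii\rho,
	\qquad\text{where in all cases}\quad
	\rho:=\sum_k\frac1{2\pi\ii}\oint\cR_{r_k}\psi_k\,d\xi.
\]
Thus $s$ is holomorphic on a neighborhood of $\Omega$.

We now set
\[
	r_k=\eps t_k/2,\qquad c=(\alpha,\eps\beta/2),
\]
with $t_k\in\R$ near $\sigma_k$, $\alpha\in\C$ near $1$, and $\beta\in\C$.  We
fix $\alpha=1$ in the finite case, and $\beta=0$ unless the crystal is doubly
periodic.  The map $(a,b)\mapsto(a,-b)$ conjugates $\cR_r$ to $\cR_{-r}$.  By
uniqueness, the first components of $s$ and $\psi_k$ are even in $\eps$, and the
second components are odd.  So, away from the vortices, $a$ and $b/\eps$ are
smooth even functions of $\eps$, and~\eqref{eq:global} gives
\begin{equation}\label{eq:expand}
	a=\alpha+O(\eps^2),\qquad
	\frac{2b}\eps=\beta-\ii\overline\alpha\sum_kt_kK(z-p_k)+O(\eps^2).
\end{equation}

\subsection{Equations}

Let $A_k$ be the anticlockwise circle $|z-p_k|=\delta$.  In the singly periodic
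case, let $A$ be a segment from $z_0$ to $z_0+1$ below all the $A_k$.  In the
doubly periodic case, let $A$ and $B$ be the segments from $z_0$ to $z_0+1$ and
to $z_0+\tau'$.  We choose $z_0$, $\delta$ and the representatives $p_k$ so that
the parallelogram spanned by $A$ and $B$ contains the $A_k$.  (Other
representatives are treated in Remark~\ref{rmk:lifts}.)  For $\xi$ above $A$,
respectively in the parallelogram, we have
\begin{equation}\label{eq:Kperiods}
	\int_AK(z-\xi)\,dz=\pi\ii,\qquad
	\int_BK(z-\xi)\,dz=2\pi\ii\xi+\text{const}.
\end{equation}
Indeed, the derivatives in $\xi$ are $0$ and $2\pi\ii$.  The value $\pi\ii$ is
the limit of $\pi\cot\pi z$ at $-\ii\infty$.  On the torus, it is found by
putting $\xi$ at the center: the integrals over $A$ and $A+\tau'$ are then
opposite, and they differ by $2\pi\ii$.

We want the period of $X$ along $A_k$ to be $\sigma_k\eps T_0$.
By~\eqref{eq:real}, this amounts to one real and one complex equation:
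\begin{gather}
	\frac2\eps\oint_{A_k}ab\,dz=2\pi\sigma_k,\label{eq:vertical}\\
	E_k:=-\frac2{\eps^2}\overline{\oint_{A_k}b^2dz}-2\pi\sigma_k\nu=0.
	\label{eq:horizontal}
\end{gather}
In both periodic cases we also require
\begin{equation}\label{eq:A}
	\int_AdW=1,
\end{equation}
and in the doubly periodic case
\begin{equation}\label{eq:B}
	\int_BdW=\tau,\qquad
	\frac2\eps\im\int_Aab\,dz=\frac2\eps\im\int_Bab\,dz=0.
\end{equation}
All these equations are smooth and even in $\eps$, including at $\eps=0$.  There
is one relation among them.

\begin{proposition}\label{prop:residue}
	If~\eqref{eq:vertical} holds for all $k$ and $\eps$ is small, then
	$\rho=(0,-\ii m\eps/2\alpha)$ and $\sum E_k=0$.
\end{proposition}

\begin{proof}
	Write $s=(s_1,s_2)$, and likewise for $c$ and $\rho$.  Cauchy's theorem gives
	\[
		\sum_k\oint_{A_k}s_js_l\,dz=2\pi\ii(c_j\rho_l+c_l\rho_j),
		\qquad j,l\in\{1,2\}.
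	\]
	In the finite case, this is because $s=c+\rho/z+O(z^{-2})$.  In the singly
	periodic case, $s\to c\pm\pi\ii\rho$ as $\im z\to\mp\infty$.  In the doubly
	periodic case, $s$ has mean $c+\pi\ii\rho$ on $A$ by~\eqref{eq:Kperiods}, and
	it is smaller by $2\pi\ii\rho$ on the opposite side.

	Now~\eqref{eq:real} and~\eqref{eq:vertical} yield
	\[
		c_1\rho_1=\overline{c_2\rho_2},\qquad c_1\rho_2+c_2\rho_1=-\ii m\eps/2.
	\]
	If $c_2=0$, this is the stated value of $\rho$.  Otherwise the crystal is
	doubly periodic, so $m=0$, and $|c_2|<|c_1|$ forces $\rho=0$.  In either case
	$\sum\oint b^2dz=4\pi\ii c_2\rho_2=0$.  Since $m\nu=0$, we get $\sum E_k=0$.
\end{proof}

In particular, $s$ is $\Lambda$-periodic once~\eqref{eq:vertical} holds.

\subsection{Solutions}

We first solve everything except~\eqref{eq:horizontal}, keeping $p$ as a
parameter.  At $\eps=0$, by~\eqref{eq:expand}, equation~\eqref{eq:A}, the first
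equation in~\eqref{eq:B}, and~\eqref{eq:vertical} read
\[
	\alpha^2=1,\qquad\alpha^2\tau'=\tau,\qquad|\alpha|^2t_k=\sigma_k.
\]
They give $\alpha=1$, $\tau'=\tau$ and $t=\sigma$.  In the doubly periodic case,
\eqref{eq:Kperiods} and $m=0$ then give
\[
	\frac2\eps\int_Aab\,dz=\beta,\qquad
	\frac2\eps\int_Bab\,dz=\beta\tau+2\pi(x+y\tau)
	\qquad\text{at }\eps=0.
\]
These numbers are real exactly when $\beta=-2\pi y$, and then they equal
$-2\pi y$ and $2\pi x$.  The Jacobian with respect to those of
$\alpha,\tau',t,\beta$ that are free is block triangular, with invertible
diagonal blocks.  So the Implicit Function Theorem determines them as smooth
functions of $(\eps,p)$ near $(0,p^\circ)$.

With these values, $2b/\eps=\omega$ at $\eps=0$.  Therefore,
by~\eqref{eq:force},
\[
	E_k(0,p)=-4\pi^2\sigma_k\overline{F_k(p)}.
\]
By Proposition~\ref{prop:residue}, $E(\eps,\cdot)$ maps a neighborhood of
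$p^\circ$ in $p^\circ+V$ to $V$.  At $(0,p^\circ)$ it vanishes, and its
derivative is injective by nondegeneracy, hence bijective.  The Implicit
Function Theorem gives a solution $p(\eps)$ of~\eqref{eq:horizontal}.  By
uniqueness, all the parameters are even in $\eps$, so they differ from their
limits by $O(\eps^2)$.

\medskip

For Theorem~\ref{thm:symmetric}, it suffices to show that $\ii E(\eps,\cdot)$
maps $V^G$ to $V^G$ near $p^\circ$; the last step then applies with $V^G$ in
place of $V$.  Let $p\in V^G$ and $\gamma\in G$.  According to the two cases
in~\eqref{eq:gamma}, define $s'(\gamma z)=s(z)$ or
$s'(\gamma z)=\overline{s(z)}$, and define $\psi'_{\gamma k}$ from $\psi_k$ in
the same way.  Substitution shows that $s'$ and $\psi'$ satisfy~\eqref{eq:global}
and~\eqref{eq:local} for the radii $r'_{\gamma k}=\chi r_k$, and that
$\gamma^*dX'=\hat\gamma\,dX$.  Since $\hat\gamma T_0=eT_0$ and
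$\chi=e\det\gamma$, we obtain
\[
	\oint_{A_{\gamma k}}dX'-\sigma_{\gamma k}\eps T_0
	=\det\gamma\cdot\hat\gamma\Big(\oint_{A_k}dX-\sigma_k\eps T_0\Big).
\]
The vertical component says that $r'$ also solves~\eqref{eq:vertical}.  So
$r'=r$ and $s'=s$ by uniqueness.  The horizontal component then says that
$\ii E_{\gamma k}=\gamma(\ii E_k)$, as required.  Moreover,
$\gamma^*dX=\hat\gamma\,dX$, which gives the symmetry of the surface.

\begin{remark}\label{rmk:lifts}
	In the doubly periodic case, other representatives $p_k$ change $x$ and $y$ by
	integers.  To match them, add multiples of $A_1$ to $A$ and $B$
	in~\eqref{eq:A} and~\eqref{eq:B}.  This does not change the equations at
	$\eps=0$, and it shifts the limits $-2\pi y$ and $2\pi x$ by any desired
	multiples of $2\pi$.
\end{remark}

\subsection{The surfaces}

We now have a well-defined map $X\colon\Omega\to\R^3/\langle\eps T_0\rangle$.
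Define $M_\eps$ by
\[
	\eps M_\eps/\langle\eps T_0\rangle=X(\Omega)\cup\big(X(\Omega)+\eps T_0/2\big).
\]
By~\eqref{eq:real}, these two \emph{sheets} continue each other analytically
across the boundary circles.

\subsubsection*{Limits}

By~\eqref{eq:global}, $s=(1,0)+O(\eps)$ uniformly outside the circles
$A_k+\Lambda$.  Inside, $\psi_k=(1+O(\eps^2),O(\eps))$, so~\eqref{eq:local}
gives
\begin{equation}\label{eq:neck}
	a=1+O\Big(\frac{\eps^2}{|w|}\Big),\qquad
	b=-\frac{\ii\sigma_k\eps}{2w}+O(\eps),\qquad
	|r_k|\le|w|\le\delta,
\end{equation}
where $w=z-p_k$.  In particular $a\ne0$ on $\Omega$, so $X$ is an immersion.

By~\eqref{eq:expand}, we can choose the constant of integration so that
$(W,h/\eps)=(z,f(z))+O(\eps^2)$ on compact sets away from the vortices.
Integrating~\eqref{eq:neck} inwards, we find
\[
	W=p^\circ_k+w-\frac{\eps^2}{4\overline w}+O(\eps^2|\log\eps|),\qquad
	\frac h\eps=\sigma_k\arg w+\theta_k+O(|w|)+o(1),
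\]
where $\theta_k$ is the limit of $f-\sigma_k\arg(z-p_k^\circ)$ at $p^\circ_k$.
These estimates prove item~(4) of Theorem~\ref{thm:finite}.  They also show
that, in the variable $\xi=w/|r_k|$,
\begin{equation}\label{eq:helicoid}
	\frac X\eps-\Big(\frac{p_k^\circ}\eps,0\Big)\longrightarrow
	\Big(\frac{\xi-1/\overline\xi}2,\ \sigma_k\arg\xi+\theta_k\Big).
\end{equation}
The convergence is smooth on compact subsets of $\xi\ne0$, because there
$s\to(1,-\ii\sigma_k/\xi)$ by~\eqref{eq:local}.  The limit is a helicoid with
the required period and handedness.

\subsubsection*{Embeddedness}

The projection along $T_0$, namely $Z=W-\eps\nu h$, is single-valued on
$\Omega$.  Let $\Omega'\subset\Omega$ consist of the points at distance at least
$\eps$ from all the centers.  There $|b|\le\frac12+O(\eps)$, so
$|dZ-dz|\le\frac13|dz|$.  Any two points $z,z'\in\Omega'$ are joined in
$\Omega'$ by a path of length at most $\frac\pi2|z-z'|$: take the segment and
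replace its chords in the removed disks by arcs.  Hence
\[
	|Z(z)-Z(z')|\ge(1-\pi/6)\,|z-z'|\qquad\text{on }\Omega'.
\]
Every point of $\Omega$ is joined to $\Omega'$ by a radial segment of length at
most $\eps$, and $dZ$ is uniformly bounded.  So, for a constant $C$,
\begin{equation}\label{eq:proper}
	|z-z'|\le C\big(|Z(z)-Z(z')|+\eps\big)\qquad\text{on }\Omega.
\end{equation}

Suppose that $z\ne z'$ and $X(z)=X(z')$ modulo $\eps T_0/2$.  Then
$Z(z)=Z(z')$, so one of the two points is not in $\Omega'$.
By~\eqref{eq:proper}, both lie in one annulus $1\le|\xi|\le C'$, with $C'$
independent of $\eps$.  Identifying opposite points of $|\xi|=1$ turns this
annulus into a compact M\"obius band.  The limit in~\eqref{eq:helicoid} embeds
this band in $\R^3/\langle(0,\pi)\rangle$.  Embeddings of a compact manifold are
stable under $C^1$-small perturbations, so $z$ and $z'$ are opposite points of
the boundary circle.  These are the points that we have glued.  Thus $M_\eps$ is
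embedded.

Estimate~\eqref{eq:proper} also shows that $M_\eps$ is proper, and that no other
part of it stays at bounded distance from the axis in~\eqref{eq:helicoid}.  So
the family has the helicoid limit $(p_k^\circ,\sigma_k)$.

\subsubsection*{Periods, topology and flux}

Since $s$ is $\Lambda$-periodic, $M_\eps$ is invariant under
$T_1=\eps^{-1}\int_AdX$ and $T_2=\eps^{-1}\int_BdX$, whenever these are defined.
Their horizontal parts are given by~\eqref{eq:A} and~\eqref{eq:B}.  In the
doubly periodic case, we have seen that their vertical parts tend to $-2\pi y$
and $2\pi x$.  In the singly periodic case, we push $A$ to $-\ii\infty$, where
$s\to c+\pi\ii\rho$.  Proposition~\ref{prop:residue} then gives
$\frac2\eps\int_Aab\,dz=m\pi$.

The quotient of $M_\eps$ by all its periods $T_j$ consists of two copies of
$\Omega/\Lambda$, with opposite orientations, glued along $n$ circles.  So its
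genus is $n+1$ in the doubly periodic case, and $n-1$ otherwise.  In the finite
case $\rho=0$, so $s=(1,0)+O(z^{-2})$ and each sheet has one planar end.  In the
singly periodic case, $s$ tends exponentially to nonzero constants as
$\im z\to\pm\infty$, so each sheet has two ends asymptotic to half-planes.

Finally, the integrals of $ab\,dz$ along $A_k$, $A$ and $B$ are real, and these
cycles generate the homology of a sheet.  By~\eqref{eq:helicoid}, each gluing
circle is $C^1$-close to a closed curve on which $|a|=|b|$.  A closed curve with
no vertical tangent plane cannot cross these curves, so it can be deformed into
one sheet, and its flux is horizontal.  This completes the construction.\qed

\appendix

\section{Proof of the converse statements}\label{app:converse}

Let $(M_\eps)$ be any family with the properties listed in
Theorem~\ref{thm:finite} or Theorem~\ref{thm:doubly}, for a configuration
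$(p_k,\sigma_k)$.  We assume neither that it comes from our construction nor
that it has a half-period symmetry.  Write the points of $\eps M_\eps$ as
\[
	(W,h)=(z+\eps^2\nu u,\ \eps u).
\]
On the quotient by the periods, $du$ is well defined, and $z$ takes values in
$\C/\Lambda_\eps$, where $\Lambda_\eps\to\Lambda$.  The helicoids are centered at
points $z=p_k(\eps)$ tending to $p_k$.

\subsubsection*{Two graphs}

By the Gauss--Bonnet formula, the Gauss map of a minimal surface of genus $g$
with $\ell$ embedded planar ends, and no other ends, has degree $g-1+\ell$.  For
our quotient this is $n$ in both cases.  Fix a large $R$.  For small $\eps$,
each of the $n$ pieces $|z-p_k(\eps)|\le\eps R$ is close to a piece of a
helicoid, so its oriented tangent planes take every direction of slope at least
$2/R$.  This exhausts the degree, and the rest of the surface has slope less
than $2/R$.  Being complete, it covers the complement $U$ of the $n$ disks under
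the projection $z$.  The covering has two sheets, as one sees over $\partial U$,
and the normal points up on one and down on the other.  So we have two graphs
over $U$, and on each of them
\begin{equation}\label{eq:slope}
	\eps|du|\le3/R.
\end{equation}
As $R$ is arbitrary, $\eps\,du\to0$ locally uniformly away from the vortices.

\subsubsection*{Convergence of the graphs}

We claim that, on each graph, $du\to df=\re(\omega\,dz)$ locally in $L^2$ away
from the vortices.

In the finite case, item~(4) says that $u-f$ tends locally uniformly to $0$
modulo $\pi$.  So, locally, $h=\eps u$ is a minimal graph of bounded slope and of
oscillation $O(\eps)$.  The interior estimates for the minimal surface equation
bound the first two derivatives of $u$, and the claim follows.

In the doubly periodic case, let $\omega_\eps dz$ be the differential on
$\C/\Lambda_\eps$ that has real periods and simple poles of residue
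$-\ii\sigma_k$ at the points $p_k(\eps)$.  By~\eqref{eq:Kperiods}, $\omega\,dz$
also has real periods, so $\omega_\eps\to\omega$.  Let $du^*$ be the conjugate of
$du$ on the minimal graph, oriented by $z$.  It is exact by item~(3).  So we may
write
\[
	\varphi=du-\re(\omega_\eps dz),\qquad d\eta=du^*-\im(\omega_\eps dz),
\]
with $\eta$ single-valued on $U$.  On a boundary circle, parameterized by the
angle, the helicoid limit shows that $\varphi\to0$ uniformly and that $d\eta$ is
bounded.  Moreover $\varphi$ has integral zero there, since both of its terms
have integral $2\pi\sigma_k$.  By Stokes' theorem,
$\int_U\varphi\wedge d\eta\to0$.

Below, $*$ and the norms are Euclidean, and $C$ is independent of $R$ and of
small $\eps$.  By~\eqref{eq:slope}, the metric
$|dz+\eps^2\nu\,du|^2+\eps^2du^2$ differs from $|dz|^2$ by a relative error
$O(\eps|du|/R)$.  Since also $\eps|\varphi|\le C/R$, we get
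\[
	|d\eta-*\varphi|=|du^*-*du|\le\frac{C\eps}R|du|^2
	\le\frac C{R^2}|\varphi|+\frac{C\eps}R|\omega_\eps|^2.
\]
The $L^2(U)$ norm of $\omega_\eps^2$ is at most $C/(\eps R)$.  Hence, in
$L^2(U)$,
\[
	\|\varphi\|^2=\int_U\varphi\wedge*\varphi
	\le o(1)+CR^{-2}\|\varphi\|\,(\|\varphi\|+1).
\]
For large $R$, this gives $\limsup\|\varphi\|\le2CR^{-2}$, which proves the
claim.

\subsubsection*{Balance}

On either graph, write $dh=\eps\re(P\,dW)$ with a complex function $P$.  On a
small fixed annulus around $p_j$, we know that $P\to\omega$ in $L^2$, while
$\eps P\to0$ and $dW-dz\to0$ uniformly.  The upward normal is
$N=(-\eps\overline P,1)/\sqrt{1+\eps^2|P|^2}$.  Along an anticlockwise circle
around $p_j$, the outward flux is $\oint dX\times N$, where $X=(W,h)$.  Its
horizontal part, multiplied by $\ii$, is
\[
	\oint\frac{dW+\eps^2\overline P\re(P\,dW)}{\sqrt{1+\eps^2|P|^2}}
	=\oint\Big(dW+\frac{\eps^2}2\overline{P^2dW}+O(\eps^4|P|^4)\,|dW|\Big),
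\]
and $\oint dW=2\pi\sigma_j\eps^2\nu$.  Divide by $\eps^2$, average over the
radius of the circle, and let $\eps\to0$.  By~\eqref{eq:force}, the limit is
$4\pi^2\sigma_j\overline{F_j}$ for each of the two graphs.  But the two curves
over a circle bound a compact minimal surface, so their outward fluxes add up to
zero.  Therefore $F_j=0$ for every $j$.\qed

\end{document}
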